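\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of GWP for Zakharov]{A short proof of low regularity global well-posedness for the Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Colliander, Holmer and Tzirakis that the 1d Zakharov system is globally well-posed in $L^2\times H^{-1/2}\times H^{-3/2}$. Time regularity is measured on the scale of the local existence interval. With this normalization two non-sharp bilinear estimates suffice, and each follows from one application of the Cauchy-Schwarz inequality, with no division into cases. The same iteration applies to the 3d Klein-Gordon-Schr\"odinger system.
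\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the Zakharov system on the line,
\begin{equation}
\label{E:Zak}
\left\{
\begin{aligned}
&i\partial_tu + \partial_x^2 u = nu \\
&\partial_t^2 n - \partial_x^2 n = \partial_x^2 |u|^2 \\
&(u,n,\partial_t n)|_{t=0}=(u_0,n_0,n_1),
\end{aligned}
\right.
\end{equation}
where $u$ is complex-valued and $n$ is real-valued. Since the potential $n$ is real, one expects the mass to be conserved:
\begin{equation}
\label{E:mass}
\|u(t)\|_{L^2}^2=\|u_0\|_{L^2}^2=:M.
\end{equation}

Following Bourgain and Colliander \cite{BC96}, Ginibre, Tsutsumi and Velo \cite{GTV97} used $X^{s,b}$ spaces to solve \eqref{E:Zak} locally in time for data in $L^2\times H^{-1/2}\times H^{-3/2}$. See \cite{Hol07} for ill-posedness at lower regularity. Pecher \cite{Pec01,Pec05} obtained global solutions of infinite energy by methods based on the Hamiltonian. Colliander, Holmer and Tzirakis \cite{CHT08} then showed, using only \eqref{E:mass}, that all these local solutions are global. Their argument was adapted to extend the lifespan in two dimensions in \cite{BHHT09}. The purpose of this note is to give a simpler proof of their theorem, including the local theory.

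Fix any $b\in(\frac12,\frac34]$. We seek distributional solutions in the class
\begin{equation}
\label{E:class}
e^{-it\partial_x^2}u\in H^b_{t,\mathrm{loc}}L^2_x\subset C_tL^2_x,
\qquad (n,\partial_tn)\in C_t(H^{-1/2}\times H^{-3/2}).
\end{equation}
The product $nu$ is well defined in this class; see Section \ref{S:Zak}. The class contains every solution with $u\in C_tH^1$ and $(n,\partial_tn)\in C_t(L^2\times H^{-1})$, because then $nu\in C_tL^2$.

\begin{theorem}
\label{T:Zak}
For every $(u_0,n_0,n_1)\in L^2\times H^{-1/2}\times H^{-3/2}$, the system \eqref{E:Zak} has a unique global solution in the class \eqref{E:class}. On each compact time interval, the solution map is Lipschitz from bounded sets of data into $C_t(L^2\times H^{-1/2}\times H^{-3/2})$. The solution satisfies \eqref{E:mass} and
\begin{multline}
\label{E:Zakbound}
\|n(t)\|_{H^{-1/2}}+\|\partial_tn(t)\|_{H^{-3/2}}\\
\leq C(1+|t|)\,e^{cM|t|}\max\big(\|n_0\|_{H^{-1/2}}+\|n_1\|_{H^{-3/2}},\,M\big),
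\end{multline}
with constants $C,c$ independent of the data.
\end{theorem}

\begin{remark}
The arXiv version of \cite{CHT08} displays \eqref{E:Zakbound} without the factor $C(1+|t|)$. This factor cannot be dropped. If $u_0=n_0=0$ and $\hat n_1$ is concentrated near the origin, then $\|n(t)\|_{H^{-1/2}}\approx|t|\,\|n_1\|_{H^{-3/2}}$. The iteration in \cite{CHT08} gives the growth rate $e^{c(1+M)|t|}$, which \eqref{E:Zakbound} implies. As in that paper, the signs of the coupling terms play no role.
\end{remark}

The other system treated in \cite{CHT08} is the Klein-Gordon-Schr\"odinger system on $\R^3$,
\begin{equation}
\label{E:KGS}
\left\{
\begin{aligned}
&i\partial_tu+\Delta u=-\gamma nu\\
&\partial_t^2n+\alpha\beta(1-\Delta)n=-\beta\gamma|u|^2\\
&(u,n,\partial_t n)|_{t=0}=(u_0,n_0,n_1),
\end{aligned}
\right.
\end{equation}
with real constants $\alpha,\beta,\gamma$ and $\alpha\beta>0$. The proof given there is already short. We include a version of it because it takes only a few more lines.

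\begin{theorem}
\label{T:KGS}
The system \eqref{E:KGS} is globally well-posed in $L^2\times L^2\times H^{-1}$, with uniqueness among solutions with $u\in L^{8/3}_{t,\mathrm{loc}}L^4_x$. The solution satisfies \eqref{E:mass} and
$$\|n(t)\|_{L^2}+\|\partial_tn(t)\|_{H^{-1}}\leq Ce^{cM|t|}\max\big(\|n_0\|_{L^2}+\|n_1\|_{H^{-1}},\,M^{1/4}\big).$$
\end{theorem}

\begin{remark}
The bound in \cite{CHT08} is stated with $M$ in place of $M^{1/4}$. Ours implies it, up to the constant $C$, unless $M<1$ and the wave data are smaller than $M^{1/4}$. In that range we do not recover the stated bound. The step size used in \cite{CHT08} also requires the wave norm to be $\gtrsim M^{1/4}$.
\end{remark}

\subsection{Outline of method}
The globalization principle is that of \cite{CHT08}. Suppose that a wave of large size $N$ allows a time step $T\sim N^{-2}$, and that during this step its size increases by $O(MT^{1/2})=O(MNT)$. Then $N$ grows at most exponentially. The difficulty is that no power of $T$ may be lost in either statement.

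In the usual $X^{0,b}$ norm with $b>\frac12$, cutting a free solution off to a time interval of length $T$ costs a factor $T^{1/2-b}$. The proof in \cite{CHT08} therefore works with exponents below $\frac12$. It needs the multilinear estimates of \cite{GTV97} in a wider range, with the three exponents summing to exactly $1$. Proving them takes a division into regions and subregions, two calculus lemmas and a Strichartz estimate.

We keep $b>\frac12$ and replace the modulation weight $\la\sigma\ra$ by $\la T\sigma\ra$. The cutoff then costs nothing, and the required powers of $T$ come from scaling alone. This leaves us free to use generous exponents. The wave forcing lies in $L^2_tH^{-1/2}_x$, so each traveling component of $n$ has a \emph{full} time derivative in its own frame. For such potentials, the whole resonance analysis reduces to the inequality
\begin{equation}
\label{E:elem}
\big(|p|-|q|\big)^2\leq|p^2-q^2|,\qquad p,q\in\R.
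\end{equation}

The individual tools have precedents. Modulation weights adapted to a short time scale appear in \cite{IKT08}, and the Cauchy-Schwarz method is that of \cite{KPV96}. Estimate \eqref{E:density} below is the bilinear estimate of Ozawa and Tsutsumi \cite{OT98}, in the form used by Bekiranov, Ogawa and Ponce \cite{BOP98}. For $T=1$, estimates like \eqref{E:product} are found in \cite{GTV97,BOP98}. For general potentials in the slightly smoother space $L^2_tH^{-1/2+\delta}_x$, see Hadama \cite{Had26}. Our contribution is the choice of norms and the resulting short argument. The proof of Theorem \ref{T:Zak} uses no result from these papers.

\section{Basic estimates for the linear flows}

Write $\la a\ra=(1+a^2)^{1/2}$. For $0<T\leq1$ and a function $f$ of time with values in a Hilbert space $E$, set
$$\|f\|_{H^s_T(E)}^2=\frac1T\int\la T\tau\ra^{2s}\|\hat f(\tau)\|_E^2\,d\tau.$$
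This is the ordinary $H^s$ norm of $t\mapsto f(Tt)$. For $I=[t_0-T,t_0+T]$, let $H^s(I;E)$ be the space of restrictions to the interior of $I$, with the quotient norm. In particular $\|f\|_{H^0(I;E)}=T^{-1/2}\|f\|_{L^2(I;E)}$. Implicit constants never depend on $T$ or $t_0$.

\begin{lemma}
\label{L:ODE}
Let $\frac12<s\leq1$. Given $f_0\in E$ and $F\in H^{s-1}(I;E)$, there is a unique $f\in H^s(I;E)$ with $f'=F$ and $f(t_0)=f_0$. It satisfies
$$\|f\|_{C(I;E)}\lesssim\|f\|_{H^s(I;E)}\lesssim\|f_0\|_E+T\|F\|_{H^{s-1}(I;E)}.$$
\end{lemma}

\begin{proof}
Rescale to $I=[-1,1]$. The first inequality is Sobolev embedding, and uniqueness is clear. Extend $F$ to $\R$ with comparable norm and put $h=(1+\partial_t)^{-1}F$, so that $\|h\|_{H^s}=\|F\|_{H^{s-1}}$. Then
$$f(t)=h(t)+\Big(f_0-h(0)+\int_0^th(t')\,dt'\Big)$$
is the solution. The term in parentheses has $H^1(I;E)$ norm $\lesssim\|f_0\|_E+\sup_t\|h(t)\|_E$.
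\end{proof}

We measure $u$ in the interaction picture, and potentials in a frame moving with speed $\pm1$:
\begin{align*}
\|u\|_{X^s}^2&=\|e^{-it\partial_x^2}u\|_{H^s_T(L^2)}^2=\frac1T\iint\la T(\tau+\xi^2)\ra^{2s}|\hat u(\tau,\xi)|^2\,d\tau\,d\xi,\\
\|V\|_{Y_\pm}&=\|V(t,x\pm t)\|_{H^1_T(H^{-1/2})}.
\end{align*}
Schwartz functions are dense in these spaces. Their restrictions to $I$ are denoted $X^s(I)$ and $Y_\pm(I)$. Apply Lemma \ref{L:ODE} with $s=b$ and with $s=1$, and recall that $b-1\leq-\frac14$. We find that the linear Schr\"odinger and transport equations are uniquely solvable in these spaces, with
\begin{gather}
\label{E:linS}
\|u\|_{X^b(I)}\lesssim\|u(t_0)\|_{L^2}+T\|(i\partial_t+\partial_x^2)u\|_{X^{-1/4}(I)},\\
\label{E:linW}
\|V\|_{Y_\pm(I)}\lesssim\|V(t_0)\|_{H^{-1/2}}+T^{1/2}\|(\partial_t\pm\partial_x)V\|_{L^2(I;H^{-1/2})}.
\end{gather}
The left sides control the norms of $C(I;L^2)$ and $C(I;H^{-1/2})$ respectively.

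\section{1-d Zakharov system}
\label{S:Zak}

The following two estimates are proved in Appendix \ref{A:proof}.

\begin{lemma}[Bilinear estimates]
\label{L:bil}
For $0<T\leq1$ and Schwartz functions $u,v,V$ on $\R^2$,
\begin{align}
\label{E:density}
\|u\bar v\|_{L^2_t\dot H^{1/2}_x}&\lesssim\|u\|_{X^b}\|v\|_{X^b},\\
\label{E:product}
\|Vu\|_{X^{-1/4}}&\lesssim T^{-1/2}\|V\|_{Y_\pm}\|u\|_{X^b}.
\end{align}
\end{lemma}

By density, \eqref{E:density} holds for all $u,v\in X^b$. In particular, $u\mapsto u\varphi$ is bounded from $X^b$ to $L^2_tH^{1/2}_x$ for each test function $\varphi$. So for $V\in L^2_tH_x^{-1/2}$ we can define the distribution $Vu$ by $\varphi\mapsto\int\la V(t),(u\varphi)(t)\ra\,dt$. This product is continuous in $(V,u)$ and local in time. Hence \eqref{E:product} also extends by density, and both estimates hold for the spaces restricted to $I$.

\begin{proof}[Proof of Theorem \ref{T:Zak}]
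In this proof $\|\cdot\|$ without a subscript is the $H^{-1/2}$ norm.

\smallskip
\noindent\emph{Step 1. Reduction to first order.}
We use a variant of the splitting in \cite{GTV97,CHT08}. Let $g=(1-\partial_x)^{-1}n_1$. It is real, and $\|g\|=\|n_1\|_{H^{-3/2}}$. Consider
\begin{equation}
\label{E:red}
\left\{
\begin{aligned}
&i\partial_tu+\partial_x^2u=(n_++n_-)u, && u(0)=u_0,\\
&(\partial_t\pm\partial_x)n_\pm=\tfrac12\big(g\mp\partial_x|u|^2\big), && n_\pm(0)=\tfrac12(n_0\pm g).
\end{aligned}
\right.
\end{equation}
For $u$ as in \eqref{E:class}, the second line determines real $n_\pm\in C_tH^{-1/2}$, by \eqref{E:density} and \eqref{E:linW}. Their sum $n$ satisfies $\partial_tn=g-\partial_x(n_+-n_-)$, and so solves the wave equation in \eqref{E:Zak} with data $(n_0,n_1)$. By uniqueness for the linear wave equation, \eqref{E:Zak} and \eqref{E:red} are equivalent. Put
$$N(t)=\|n_+(t)\|+\|n_-(t)\|+\|g\|.$$
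The left side of \eqref{E:Zakbound} is at most $2N(t)$, and $N(0)\leq\|n_0\|+2\|n_1\|_{H^{-3/2}}$.

\smallskip
\noindent\emph{Step 2. Local theory.}
Prescribe $u(t_0)$ and $n_\pm(t_0)$. Let $m=\|u(t_0)\|_{L^2}$ and $X=X^b(I)$. Given $u\in X$, let $n_\pm[u]$ solve the transport equations in \eqref{E:red}. Let $\Phi u$ solve the linear Schr\"odinger equation with forcing $(n_+[u]+n_-[u])u$ and value $u(t_0)$ at time $t_0$. By \eqref{E:linS}, \eqref{E:product} and \eqref{E:linW},
\begin{equation}
\label{E:Phi}
\|\Phi u\|_X\leq C_0m+CT^{1/2}\Big(N(t_0)+\big\|\partial_x|u|^2\big\|_{L^2(I;H^{-1/2})}\Big)\|u\|_X.
\end{equation}
By \eqref{E:density}, the term containing $|u|^2$ is $\lesssim\|u\|_X^2$. The same estimates give
$$\|\Phi u-\Phi v\|_X\leq CT^{1/2}\big(N(t_0)+\|u\|_X^2+\|v\|_X^2\big)\|u-v\|_X.$$
Thus there is a constant $\epsilon\in(0,1)$ such that $\Phi$ is a contraction of the ball $\|u\|_X\leq2C_0m$ whenever
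\begin{equation}
\label{E:step}
T^{1/2}\leq\frac{\epsilon}{1+m^2+N(t_0)}.
\end{equation}
The fixed point solves \eqref{E:red} on $I$, and by \eqref{E:density},
\begin{equation}
\label{E:force}
\big\|\partial_x|u|^2\big\|_{L^2(I;H^{-1/2})}\lesssim m^2.
\end{equation}
Applied to the difference of two solutions, these estimates also show that $(u,n_\pm)$ is a Lipschitz function of $(u(t_0),n_\pm(t_0),g)$ on bounded sets.

Any solution in the class \eqref{E:class} is a fixed point of $\Phi$ for small $T$. The factor in parentheses in \eqref{E:Phi} stays bounded as $T\to0$, so the last term can be absorbed, and the solution lies in the ball above. Hence two solutions of \eqref{E:red} that agree at $t_0$ agree near $t_0$. This proves uniqueness, and gives a maximal solution on an open time interval.

\smallskip
\noindent\emph{Step 3. Conservation of mass.}
Let $\chi(t)$ be a real test function supported in the interior of $I$. For Schwartz functions $u$ and $V$, with $V$ real,
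$$-\int\chi'\|u\|_{L^2}^2\,dt=2\Im\iint(i\partial_tu+\partial_x^2u)\,\chi\bar u,\qquad\Im\iint Vu\,\chi\bar u=0.$$
Both identities extend by continuity to $u\in X^b$ and real $V\in Y_\pm$. Indeed, $i\partial_tu+\partial_x^2u$ and $Vu$ lie in $X^{b-1}$, while $\chi u$ lies in $X^b$, which embeds in the dual space $X^{1-b}$. For a solution we get $\int\chi'\|u\|_{L^2}^2\,dt=0$, which is \eqref{E:mass}.

\smallskip
\noindent\emph{Step 4. Iteration.}
We treat $t\geq0$; negative times are handled in the same way. Let $R(t)=1+M+N(t)$, and define
$$t_0=0,\qquad t_{j+1}=t_j+\Delta_j,\qquad\Delta_j=\tfrac12\epsilon^2R(t_j)^{-2}.$$
By \eqref{E:mass} and \eqref{E:step}, the solution continues from $t_j$ past $t_{j+1}$. Integrate the transport equations along characteristics and use \eqref{E:force}. For $t_j\leq t\leq t_{j+1}$ this gives
\begin{equation}
\label{E:incr}
N(t)\leq N(t_j)+\Delta_j\|g\|+CM\Delta_j^{1/2}.
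\end{equation}
Since $\Delta_j^{1/2}=\sqrt2\,\epsilon^{-1}\Delta_jR(t_j)$, we have
$$R(t_{j+1})\leq(1+cM\Delta_j)R(t_j)+\Delta_j\|g\|,$$
and by induction
$$R(t_j)\leq e^{cMt_j}\big(R(0)+t_j\|g\|\big).$$
If the $t_j$ were bounded, the $\Delta_j$ would therefore be bounded below, which is absurd. So the solution is global.

Subtracting $1$ from the last inequality and using $e^y-1\leq ye^y$, we obtain
$$N(t_j)\leq e^{cMt_j}\big(N(0)+M+t_j\|g\|+cMt_j\big).$$
Together with \eqref{E:incr} and $\Delta_j\leq1$, this proves \eqref{E:Zakbound}. Finally, for a bounded set of data and a compact time interval, $R$ is uniformly bounded. The Lipschitz estimate of Step 2 thus needs to be applied only a bounded number of times.
\end{proof}

\section{3-d Klein-Gordon-Schr\"odinger system}

Let $I=[t_0-T,t_0+T]$, now with any $T>0$, and let $S=C(I;L^2)\cap L^{8/3}(I;L^4)$. We use the Strichartz estimate on $\R^3$ (see \cite{KT98}):
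$$\|u\|_S\lesssim\|u(t_0)\|_{L^2}+\|(i\partial_t+\Delta)u\|_{L^{8/5}(I;L^{4/3})}.$$

\begin{proof}[Proof of Theorem \ref{T:KGS}]
Let $\omega=(\alpha\beta(1-\Delta))^{1/2}$ and $z=n+i\omega^{-1}\partial_tn$. Then $n=\Re z$ and $(\partial_t+i\omega)z=-i\beta\gamma\,\omega^{-1}|u|^2$. We track $N(t)=\|z(t)\|_{L^2}$. By H\"older's inequality, $S\subset L^8(I;L^{12/5})$. Using also $L^{6/5}\subset H^{-1}$, we get
\begin{align*}
\|u\bar v\|_{L^1(I;H^{-1})}&\lesssim T^{3/4}\|u\|_S\|v\|_S,\\
\|nu\|_{L^{8/5}(I;L^{4/3})}&\lesssim T^{1/4}\|n\|_{L^\infty(I;L^2)}\|u\|_S.
\end{align*}
With $\Phi$ and $m$ defined as in Step 2, these yield
$$\|\Phi u\|_S\leq C_0m+CT^{1/4}\big(N(t_0)+T^{3/4}\|u\|_S^2\big)\|u\|_S$$
and the corresponding bound for differences. So Step 2 applies whenever $T^{1/4}(m^{1/2}+N(t_0))\leq\epsilon$. Mass conservation follows by mollifying the equation in $x$ and passing to the limit, since $nu\in L^{8/5}L^{4/3}$ and $u\in L^{8/3}L^4$.

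If $M=0$, the solution is a free wave. Otherwise put $R(t)=M^{1/4}+N(t)$ and take steps $\Delta_j=\frac12\epsilon^4R(t_j)^{-4}$. For $t_j\leq t\leq t_{j+1}$,
$$R(t)\leq R(t_j)+CM\Delta_j^{3/4}\leq(1+cM\Delta_j)R(t_j).$$
As in Step 4, the solution is global. Since $M\Delta_j\leq1$, we also get $R(t)\leq Ce^{cM|t|}R(0)$.
\end{proof}

\appendix
\section{Proof of the bilinear estimates}
\label{A:proof}

\begin{proof}[Proof of \eqref{E:density}]
Up to a constant,
$$\widehat{u\bar v}(\mu,k)=\iint\hat u(\tau+\mu,\eta+k)\,\overline{\hat v(\tau,\eta)}\,d\tau\,d\eta.$$
Let $\sigma_1=\tau+\mu+(\eta+k)^2$ and $\sigma_2=\tau+\eta^2$. For $k\neq0$, the map $(\tau,\eta)\mapsto(\sigma_1,\sigma_2)$ is a bijection with Jacobian $2|k|$. Since $2b>1$,
$$\iint\la T\sigma_1\ra^{-2b}\la T\sigma_2\ra^{-2b}\,d\tau\,d\eta=\frac{C}{T^2|k|}.$$
By Cauchy-Schwarz,
$$|k|\,|\widehat{u\bar v}(\mu,k)|^2\lesssim\frac1{T^2}\iint\la T\sigma_1\ra^{2b}|\hat u(\tau+\mu,\eta+k)|^2\la T\sigma_2\ra^{2b}|\hat v(\tau,\eta)|^2\,d\tau\,d\eta.$$
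Now integrate in $(\mu,k)$.
\end{proof}

\begin{proof}[Proof of \eqref{E:product}]
The Galilean boost $u\mapsto e^{-i(\pm x/2+t/4)}u(t,x\pm t)$ moves the frequency $(\tau,\xi)$ to $(\tau\pm\xi-\frac14,\xi\mp\frac12)$. It preserves $\tau+\xi^2$, and hence every $X^s$ norm, and it replaces $V$ by $V(t,x\pm t)$. So it suffices to prove \eqref{E:product} with $Y_\pm$ replaced by $Y=H^1_T(H^{-1/2})$.

Up to a constant,
$$\widehat{Vu}(\tau,\xi)=\iint\hat V(\mu,\xi-\eta)\,\hat u(\tau-\mu,\eta)\,d\eta\,d\mu.$$
Let $\sigma=\tau+\xi^2$ and $\sigma_1=\tau-\mu+\eta^2$. We claim that
\begin{equation}
\label{E:J}
J_T(\tau,\xi):=\iint\frac{\la\xi-\eta\ra}{\la T\mu\ra^2\la T\sigma_1\ra^{2b}}\,d\eta\,d\mu\lesssim T^{-2}\la T\sigma\ra^{1/2}.
\end{equation}
Given this, Cauchy-Schwarz yields
$$\frac{|\widehat{Vu}(\tau,\xi)|^2}{\la T\sigma\ra^{1/2}}\lesssim\frac1{T^2}\iint\frac{\la T\mu\ra^2}{\la\xi-\eta\ra}|\hat V(\mu,\xi-\eta)|^2\la T\sigma_1\ra^{2b}|\hat u(\tau-\mu,\eta)|^2\,d\eta\,d\mu.$$
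Integrating in $(\tau,\xi)$ gives $T\|Vu\|_{X^{-1/4}}^2\lesssim\|V\|_Y^2\|u\|_{X^b}^2$, as required.

It remains to prove \eqref{E:J}. Since $\la k\ra\leq T^{-1/2}\la T^{1/2}k\ra$, a change of variables shows that $J_T(\tau,\xi)\leq T^{-2}J_1(T\tau,T^{1/2}\xi)$. So we may assume $T=1$. We have $\xi^2-\eta^2=\sigma-\sigma_1-\mu$, and so \eqref{E:elem} gives
$$\la\xi-\eta\ra\leq1+2|\eta|+|\sigma-\sigma_1-\mu|^{1/2}\lesssim\la\sigma\ra^{1/2}\la\mu\ra^{1/2}\big(|\eta|+\la\sigma_1\ra^{1/2}\big).$$
Therefore
$$J_1\lesssim\la\sigma\ra^{1/2}\int\frac{d\mu}{\la\mu\ra^{3/2}}\;\sup_{a\in\R}\int\Big(\frac{|\eta|}{\la a+\eta^2\ra^{2b}}+\frac1{\la a+\eta^2\ra^{2b-1/2}}\Big)\,d\eta.$$
Substituting $y=a+\eta^2$, the first term contributes at most $\int\la y\ra^{-2b}\,dy<\infty$. For the second, \eqref{E:elem} gives $|a+\eta^2|\geq(|\eta|-|a|^{1/2})^2$. It thus contributes at most $2\int\la y^2\ra^{1/2-2b}\,dy$, which is finite because $b>\frac12$.
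\end{proof}

\end{document}
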